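\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Triple ratio rigidity for Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we study how much of a Hitchin representation into $\PGL_n(\R)$ is recorded by the triple ratios of the ideal triangles embedded in the surface. We show for every $n\geq 3$ that these triple ratios all equal $1$ only if the representation is Fuchsian. This characterization was proposed by Huang and Sun, who proved it for $n=3,4$. For closed surfaces of genus at least $3$ we then show that the Fuchsian locus is the only place where information is lost: every other Hitchin representation is determined up to conjugation by its triple ratios. A finite set of triangles, independent of the representation, suffices.
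\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed oriented surface $S$ of genus $g\geq 2$ with fundamental group $\Gamma$. A hyperbolic structure on $S$ can be cut along finitely many geodesics into $4g-4$ ideal triangles. Any two ideal triangles are isometric, so the pieces carry no information. The structure is recorded entirely by the way they are glued, and this gives Thurston's shear coordinates on Teichm\"uller space \cite{Thurston}.

Composing the holonomy of a hyperbolic structure with the irreducible representation $\iota:\PGL_2(\R)\to\PGL_n(\R)$ produces a \emph{Fuchsian} representation. Its continuous deformations are the \emph{Hitchin representations}. Hitchin \cite{Hitchin} showed that their conjugacy classes form a cell $\Hit_n(S)$ of dimension $(2g-2)(n^2-1)$. By work of Labourie \cite{Labourie} and of Fock and Goncharov \cite{FG}, a Hitchin representation assigns a complete flag in $\R^n$ to each point of the boundary $\partial\Gamma$, and hence a triple of flags to each ideal triangle. When $n\geq 3$, such a triple has $\frac{(n-1)(n-2)}{2}$ projective invariants, its \emph{triple ratios}. The coordinates of Fock and Goncharov for punctured surfaces, and of Bonahon and Dreyer \cite{BD} for closed surfaces, consist of the triple ratios of the triangles of an ideal triangulation, together with gluing parameters along its edges.

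For a fixed triangulation the gluing parameters are indispensable. For instance, those along a closed edge can be changed freely without affecting any triangle. However, such a change may be visible in the triangles of another triangulation. The goal of this paper is to determine what is recorded by the triple ratios of all ideal triangulations together. We assume throughout that $n\geq 3$.

\subsection{The Fuchsian locus}
All the triple ratios of a Fuchsian representation equal $1$. Huang and Sun \cite{HS} proposed the converse as a characterization of Fuchsian representations, under the name \emph{triple ratio rigidity}, and proved it for $n=3$ and $n=4$. The point is that the hypothesis only concerns triangles that are embedded in the surface, and these form a very thin subset of the triples in $\partial\Gamma$. To our knowledge the case $n\geq 5$ has remained open. Our first result settles it.

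\begin{thm}[Theorem \ref{thm:punctured}, Theorem \ref{thm:closed}]\label{thm:A}
Let $\rho$ be a Hitchin representation of a closed surface, or a framed positive representation of a punctured surface, into $\PGL_n(\R)$. If all the triple ratios of all the triangles of all ideal triangulations equal $1$, then $\rho$ is Fuchsian.
\end{thm}

\subsection{Away from the Fuchsian locus}
Theorem \ref{thm:A} identifies one fiber of the map that sends a representation to its triple ratios. This fiber has dimension $6g-6$, and one might expect the other fibers to be large as well. Our main result says that they are points.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:B}
Let $S$ be a closed oriented surface of genus at least $3$, and let $\rho,\rho':\Gamma\to\PGL_n(\R)$ be Hitchin representations. Suppose that every triangle of every ideal triangulation of $S$ has the same triple ratios for $\rho$ and for $\rho'$. Then $\rho$ and $\rho'$ are conjugate, or they are both Fuchsian.
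\end{thm}

Thus the situation in Teichm\"uller space is reversed as soon as one leaves it: the shapes of the triangles determine how they are glued. This is true even when $\rho$ is Fuchsian on a large subsurface. We also obtain a counterpart of the classical fact that finitely many lengths determine a hyperbolic structure.

\begin{cor}[Corollary \ref{cor:finite}]
If $S$ has genus at least $3$, there is a real analytic map $\Phi:\Hit_n(S)\to\R^D$, whose coordinates are logarithms of triple ratios of embedded ideal triangles, such that $\Phi^{-1}(0)$ is the Fuchsian locus and $\Phi$ is injective on its complement.
\end{cor}

The closest earlier result of this kind is the theorem of Bridgeman, Canary and Labourie \cite{BCL} that, in genus at least $3$, a Hitchin representation is determined by the spectral radii of the non-separating simple closed curves. We use their theorem, so our task is to recover eigenvalues from triple ratios, and to show that this fails only for Fuchsian representations.

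Call a matrix \emph{principal} if its eigenvalues form a geometric progression. We twist triangles many times around a simple closed curve $\gamma$ and study the rate at which their triple ratios converge. Total positivity then forces $\rho(\gamma)$ and $\rho'(\gamma)$ to be conjugate, unless one of them is principal. Next we show that a Hitchin representation is Fuchsian if all non-separating simple closed curves have principal holonomy. For this step we expand traces along Dehn twists about disjoint curves, an idea that we take from \cite{BCL}.

\begin{remark}
Theorem \ref{thm:A} holds in every genus. We do not know whether Theorem \ref{thm:B} holds in genus $2$.
\end{remark}

{\bf Structure of the paper:}
Section \ref{sec:background} collects the facts that we need about flags, positivity and ideal triangulations. In Section \ref{sec:quadruples} we derive a relation between the triples in a positive quadruple of flags, and deduce Theorem \ref{thm:A}. Curves with non-principal holonomy are treated in Section \ref{sec:nonprincipal}, and curves with principal holonomy in Section \ref{sec:principal}. We combine the two cases in Section \ref{sec:proof} to prove Theorem \ref{thm:B}.

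\section{Positive flags and Hitchin representations}\label{sec:background}
In this section we fix notation and state the results that we use from the literature.

\subsection{Triples of flags}
Let $\Fl$ be the manifold of complete flags in $\R^n$, and write $F^{(i)}$ for the $i$-dimensional subspace of a flag $F$. A triple of flags $(E,F,G)$ is \emph{generic} if $E^{(a)}+F^{(b)}+G^{(c)}=\R^n$ whenever $a,b,c\geq 0$ and $a+b+c=n$. Choose generators $e^a$, $f^b$, $g^c$ of the top exterior powers of these subspaces, and set $\Delta_{a,b,c}:=e^a\wedge f^b\wedge g^c$. The \emph{triple ratios} of $(E,F,G)$ are the numbers
\[
\frac{\Delta_{a+1,b,c-1}\,\Delta_{a,b-1,c+1}\,\Delta_{a-1,b+1,c}}{\Delta_{a-1,b,c+1}\,\Delta_{a,b+1,c-1}\,\Delta_{a+1,b-1,c}},\qquad a,b,c\geq 1,\quad a+b+c=n .
\]

\begin{prop}[{\cite[Section 9]{FG}}, see also \cite{BD}]\label{prop:triples}
The group $\PGL_n(\R)$ acts freely on generic triples of flags. Two generic triples lie in the same orbit if and only if they have the same triple ratios.
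\end{prop}

We call two triples in the same orbit \emph{equivalent}.

A basis $(f_1,\dots,f_n)$ is \emph{adapted} to a transverse pair of flags $(E,F)$ if $f_i$ spans $E^{(i)}\cap F^{(n-i+1)}$ for all $i$. In such a basis, the stabilizer of $(E,F)$ consists of the diagonal matrices. Every flag transverse to $E$ is of the form $uF$ for a unique unipotent upper triangular matrix $u$. The triples $(E,F,uF)$ and $(E,F,u'F)$ are equivalent exactly when $u'=tut^{-1}$ for a diagonal matrix $t$.

\subsection{Positive maps}
A unipotent upper triangular matrix is \emph{totally positive} if all its minors are positive, apart from those that vanish on every upper triangular matrix. In this paper the term always refers to matrices of this shape.

Let $\Lambda$ be an infinite subset of a circle. For $x\in\Lambda$, each of the two orientations of the circle gives a linear order on $\Lambda\setminus\{x\}$. We use the following form of the definition in \cite{FG}.

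\begin{definition}\label{def:positive}
A map $\xi:\Lambda\to\Fl$ is \emph{positive} if it sends distinct points to transverse flags, and the following holds for all distinct $x,o\in\Lambda$ and for both linear orders on $\Lambda\setminus\{x\}$. There is a basis adapted to $(\xi(x),\xi(o))$ such that, writing $\xi(s)=u(s)\xi(o)$, the matrix $u(s)^{-1}u(s')$ is totally positive whenever $s<s'$.
\end{definition}

A positive map sends triples of distinct points to generic triples of flags.

\begin{remark}\label{rem:signs}
Two adapted bases differ by a diagonal matrix. It follows that an adapted basis has the property in Definition \ref{def:positive} as soon as the superdiagonal entries of $u(s)^{-1}u(s')$ are positive for one pair $s<s'$. In particular, if two positive maps agree at $x$, at $o$ and at a third point, then the same basis works for both.
\end{remark}

\subsection{Veronese curves}
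The group $\iota(\PGL_2(\R))$ is the stabilizer in $\PGL_n(\R)$ of a rational normal curve. Let $\nu:\R\PP^1\to\Fl$ be the $\iota$-equivariant map given by the osculating flags of this curve. A \emph{Veronese curve} is a translate of $\nu(\R\PP^1)$ by an element of $\PGL_n(\R)$. We need three standard facts.

\begin{enumerate}
\item[(V1)] A generic triple lies on a Veronese curve if and only if all its triple ratios equal $1$, see \cite{HS}.
\item[(V2)] Two Veronese curves with three common points coincide, and the stabilizer of $\nu(\R\PP^1)$ is $\iota(\PGL_2(\R))$. This follows from Proposition \ref{prop:triples}, because $\PGL_2(\R)$ is transitive on ordered triples of distinct points.
\item[(V3)] In a basis adapted to $(E,F)$, the Veronese curves through $E$ and $F$ are the sets $\{E\}\cup\{\exp(se)F:s\in\R\}$. Here $e$ is any matrix whose superdiagonal entries are non-zero and whose other entries vanish.
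\end{enumerate}

\subsection{Hitchin representations}
For a non-trivial element $\gamma\in\Gamma$, let $\gamma^+$ and $\gamma^-$ be its attracting and repelling fixed points in $\partial\Gamma$.

\begin{thm}[\cite{Labourie,FG}]\label{thm:limit}
A Hitchin representation $\rho$ is discrete and faithful. For $\gamma\neq 1$, the element $\rho(\gamma)$ lifts to a matrix in $\SL_n(\R)$ with distinct positive eigenvalues. There is a continuous, $\rho$-equivariant, positive map $\xi:\partial\Gamma\to\Fl$ that sends each $\gamma^+$ to the attracting flag of $\rho(\gamma)$.
\end{thm}

We call $\xi$ the \emph{limit map} of $\rho$.

\begin{remark}\label{rem:nonzero}
Let $x\neq\gamma^\pm$. Then a vector spanning $\xi^{(1)}(x)$ has no zero coordinate in an eigenbasis of $\rho(\gamma)$, and $\xi^{(n-1)}(x)$ contains no eigenvector of $\rho(\gamma)$. Indeed, we can write $\xi(x)=u\xi(\gamma^+)$ with $u$ totally positive in a basis adapted to $(\xi(\gamma^-),\xi(\gamma^+))$. The numbers in question form the last column of $u$ and the first row of $u^{-1}$.
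\end{remark}

Let $\NS$ be the set of conjugacy classes in $\Gamma$ that are represented by oriented non-separating simple closed curves. We also write $\gamma\in\NS$ when the class of $\gamma$ lies in $\NS$.

\begin{thm}[\cite{BCL}]\label{thm:BCL}
Suppose that $g\geq 3$, and let $\rho,\rho'$ be Hitchin representations. If the lifts of $\rho(\gamma)$ and $\rho'(\gamma)$ to $\SL_n(\R)$ have the same spectral radius for all $\gamma\in\NS$, then $\rho$ and $\rho'$ are conjugate in $\PGL_n(\R)$.
\end{thm}

\subsection{Ideal triangulations and Dehn twists}\label{sec:topology}
Fix an auxiliary hyperbolic metric on $S$. An \emph{ideal triangulation} of $S$ is a geodesic lamination with finitely many leaves whose complementary regions are ideal triangles.

\begin{definition}
A triple of distinct points of $\partial\Gamma$ is \emph{embedded} if it consists of the vertices of a lift of a triangle of some ideal triangulation of $S$. Two Hitchin representations \emph{have the same triple ratios} if their limit maps send every embedded triple to equivalent triples of flags.
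\end{definition}

We only need the triangulations obtained by the usual \emph{spinning} construction \cite{Thurston,BD}. Let $c$ be an oriented non-separating simple closed geodesic, and view $S\setminus c$ as a surface with two punctures. A component of its preimage in the universal cover of $S$ is bounded by lifts of $c$, and these correspond to the lifts of the punctures. Sending each such lift of $c$ to its forward endpoint embeds the set of lifts of the punctures in $\partial\Gamma$, equivariantly and preserving the cyclic order. Given a triangulation of $S\setminus c$ with vertices at the punctures, we straighten its edges to geodesics with these endpoints and add the leaf $c$. The result is an ideal triangulation of $S$.

Finally, we recall the effect of Dehn twists. Let $c_1,\dots,c_r$ be disjoint simple closed geodesics and let $\delta\in\Gamma$. A fundamental segment of the axis of $\delta$ crosses finitely many lifts of the $c_j$. In the order of crossing, let these be the axes of the primitive elements $\gamma_1,\dots,\gamma_m$, each chosen to translate to the left of the axis of $\delta$. A product of powers of the left Dehn twists about the $c_j$ sends the conjugacy class of $\delta$ to that of
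\begin{equation}\label{eqn:twist}
\gamma_1^{k_1}\gamma_2^{k_2}\cdots\gamma_m^{k_m}\,\delta,
\end{equation}
where $k_i$ is the exponent of the twist about the curve covered by the axis of $\gamma_i$.

\section{Quadruples of flags and the Fuchsian locus}\label{sec:quadruples}
In this section we compare the three triples in a positive quadruple that share a given flag. One formula describes this comparison. We draw three consequences from it, the first of which yields Theorem \ref{thm:A}.

\subsection{A product formula}

\begin{notation}
For a totally positive matrix $u$, set $u_l:=u_{l,l+1}$ for $1\leq l\leq n-1$, and
\[
p_l(u):=\frac{u_{l,l+2}}{u_l\,u_{l+1}}\qquad\text{for }1\leq l\leq n-2 .
\]
\end{notation}

Total positivity gives $0<p_l(u)<1$. The function $p_l$ is invariant under conjugation by diagonal matrices, so $p_l(u)$ depends only on the equivalence class of the triple $(E,F,uF)$.

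Four flags along a positive map can be written as $(E,a^{-1}F,F,bF)$ with $a$ and $b$ totally positive. The three triples among them that begin with $E$ are equivalent to
\[
(E,F,aF),\qquad (E,F,bF),\qquad (E,F,abF).
\]
Set $X_l:=b_l/a_l$. Since $(ab)_l=a_l+b_l$ and $(ab)_{l,l+2}=a_{l,l+2}+a_lb_{l+1}+b_{l,l+2}$, we have
\begin{equation}\label{eqn:product}
p_l(ab)=\frac{p_l(a)+X_{l+1}+p_l(b)X_lX_{l+1}}{(1+X_l)(1+X_{l+1})}.
\end{equation}

\begin{lem}\label{lem:veronese}
Let $a$ and $b$ be totally positive. If each of the three triples in $(E,a^{-1}F,F,bF)$ that contain $E$ lies on a Veronese curve, then all four flags lie on one Veronese curve.
\end{lem}

\begin{proof}
By (V3), each of $a$, $b$ and $ab$ is the exponential of a matrix supported on the superdiagonal. Hence $p_l(a)=p_l(b)=p_l(ab)=\frac12$ for all $l$, and (\ref{eqn:product}) reduces to $X_l=X_{l+1}$. So if $a=\exp(e)$, then $b=\exp(X_1e)$. The claim follows from (V3).
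\end{proof}

\begin{lem}\label{lem:propagation}
Let $a$, $b$ and $b'=tbt^{-1}$ be totally positive, where $t$ is diagonal. Suppose that $p_l(ab)=p_l(ab')$ for all $l$. If two consecutive diagonal entries of $t$ are equal, then $t$ is scalar.
\end{lem}

\begin{proof}
Fix $p_l(a)$ and $p_l(b)=p_l(b')$. The partial derivatives of the right hand side of (\ref{eqn:product}) with respect to $X_l$ and $X_{l+1}$ have the signs of
\[
-p_l(a)-(1-p_l(b))X_{l+1}<0\qquad\text{and}\qquad 1-p_l(a)+p_l(b)X_l>0
\]
respectively. Therefore $b_l=b'_l$ if and only if $b_{l+1}=b'_{l+1}$. By assumption $b_l=b'_l$ for one $l$, so this holds for all $l$, and $t$ is scalar.
\end{proof}

\begin{lem}\label{lem:firstorder}
Let $0<r<1$, and let $a$, $w_k$, $w_k'$ be totally positive matrices such that $p_l(aw_k)=p_l(aw'_k)$ for all $l$ and all $k\geq 1$. Suppose that the limits
\[
v_l:=\lim_{k\to\infty}r^{-k}(w_k)_l,\qquad v'_l:=\lim_{k\to\infty}r^{-k}(w'_k)_l
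\]
exist for all $l$. If some $v_l$ vanishes and some $v'_{l'}$ vanishes, then $v_l=v'_l$ for all $l$.
\end{lem}

\begin{proof}
Write $p_l:=p_l(a)$. Since $0<p_l(w_k)<1$, formula (\ref{eqn:product}) gives
\[
p_l(aw_k)=p_l+r^k\Big((1-p_l)\frac{v_{l+1}}{a_{l+1}}-p_l\frac{v_l}{a_l}\Big)+o(r^k),
\]
and likewise for $w_k'$. Hence
\[
(1-p_l)\,\frac{v'_{l+1}-v_{l+1}}{a_{l+1}}=p_l\,\frac{v'_l-v_l}{a_l}.
\]
So the differences $v'_l-v_l$ are all positive, all negative, or all zero. Now all the $v_l$ and $v'_l$ are non-negative. The vanishing of some $v'_{l'}$ excludes the first case, and the vanishing of some $v_l$ excludes the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Let $\Sigma$ be a connected oriented surface of finite type and negative Euler characteristic, with at least one puncture. Let $\Lambda_\Sigma$ be the cyclically ordered set of lifts of the punctures. A \emph{framed positive representation} is a homomorphism $\rho:\pi_1(\Sigma)\to\PGL_n(\R)$ together with a $\rho$-equivariant positive map $\xi:\Lambda_\Sigma\to\Fl$. For $n=2$ the underlying homomorphisms are the holonomies of hyperbolic structures with cusps or geodesic boundary \cite{FG}. The conjugates of their compositions with $\iota$ are called Fuchsian. Ideal triangulations of $\Sigma$ have their vertices at the punctures, and we allow self-folded triangles.

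\begin{thm}\label{thm:punctured}
Let $(\rho,\xi)$ be a framed positive representation. If all the triple ratios of all the triangles of all ideal triangulations of $\Sigma$ equal $1$, then $\xi(\Lambda_\Sigma)$ lies on a $\rho$-invariant Veronese curve, and $\rho$ is Fuchsian.
\end{thm}

\begin{proof}
Choose an ideal triangulation without self-folded triangles, so that each of its edges can be flipped. By (V1) and (V2), every lifted triangle determines a unique Veronese curve. Let $(x,y,z)$ and $(x,z,y')$ be adjacent lifted triangles. Then $(x,y,y')$ is a lifted triangle of the triangulation obtained by flipping the edge $xz$. By Lemma \ref{lem:veronese}, the two adjacent triangles determine the same Veronese curve. Hence all the lifted triangles determine the same curve, which is therefore $\rho$-invariant.

After a conjugation this curve is $\nu(\R\PP^1)$, and $\rho=\iota\circ j$ by (V2). The map $\nu^{-1}\circ\xi$ is $j$-equivariant, and it is strictly monotone by (V3) and the positivity of $\xi$. So $(j,\nu^{-1}\circ\xi)$ is a framed positive representation into $\PGL_2(\R)$.
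\end{proof}

\begin{thm}\label{thm:closed}
Let $\rho$ be a Hitchin representation of a closed surface of genus at least $2$. If all the triple ratios of all embedded triples equal $1$, then $\rho$ is Fuchsian.
\end{thm}

\begin{proof}
Let $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ be standard generators of $\Gamma$. Cutting along $\alpha_1$ or along $\beta_1$ gives surfaces with fundamental groups
\[
\Gamma_1=\langle \alpha_1,\ \beta_1\alpha_1\beta_1^{-1},\ \alpha_2,\beta_2,\dots,\alpha_g,\beta_g\rangle,\qquad
\Gamma_2=\langle \beta_1,\ \alpha_1\beta_1\alpha_1^{-1},\ \alpha_2,\beta_2,\dots,\alpha_g,\beta_g\rangle .
\]
By the spinning construction, the restriction of $\rho$ to $\Gamma_i$, framed by the limit map $\xi$, satisfies the hypothesis of Theorem \ref{thm:punctured}. So $\rho(\Gamma_i)$ preserves a Veronese curve $\mathcal V_i$. By continuity, $\mathcal V_i$ contains the image under $\xi$ of the limit set of $\Gamma_i$. In particular both curves contain $\xi(\alpha_2^+)$, $\xi(\alpha_2^-)$ and $\xi(\beta_2^+)$, so $\mathcal V_1=\mathcal V_2$.

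Since $\Gamma_1$ and $\Gamma_2$ generate $\Gamma$, a conjugate of $\rho$ is of the form $\iota\circ j$. The representation $j$ is discrete and faithful because $\rho$ is, so $\rho$ is Fuchsian.
\end{proof}

\section{Curves with non-principal holonomy}\label{sec:nonprincipal}
From now on $S$ is closed of genus $g\geq 3$. In this section we recover the holonomy of a simple closed curve from triple ratios, provided that its eigenvalues are not those of a Fuchsian element.

\begin{definition}
An element of $\PGL_n(\R)$ represented by a matrix with eigenvalues $0<\lambda_1<\dots<\lambda_n$ is \emph{principal} if the ratios $\lambda_l/\lambda_{l+1}$ are all equal.
\end{definition}

\begin{prop}\label{prop:nonprincipal}
Let $\rho$ and $\rho'$ be Hitchin representations with the same triple ratios, and let $\gamma\in\NS$. If neither $\rho(\gamma)$ nor $\rho'(\gamma)$ is principal, then $\rho(\gamma)$ and $\rho'(\gamma)$ are conjugate.
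\end{prop}

\subsection{Triangles that twist around a curve}
We first specify the triangles that enter the proof.

\begin{lem}\label{lem:fan}
Let $\gamma\in\NS$. There are a strictly monotone sequence $(x_i)_{i\in\Z}$ in one component of $\partial\Gamma\setminus\{\gamma^+,\gamma^-\}$, with $x_{i+3}=\gamma x_i$, and a point $y$ in the other component, such that $(x_i,x_j,\gamma^ky)$ is embedded whenever $i<j\leq i+2$ and $k\in\Z$.
\end{lem}

\begin{proof}
We denote the geodesic in the class of $\gamma$ by the same letter. Choose a non-separating simple closed geodesic $c$ such that $\gamma\cup c$ cuts $S$ into a torus with two holes $W$ and a surface $W'$ of genus $g-2\geq 1$. Choose three disjoint, pairwise non-isotopic simple arcs in $W$ from $\gamma$ to $c$, and one simple arc in $W'$ from $\gamma$ to $c$.

Enumerate the lifts of the first three arcs that start on the axis of $\gamma$, in the order of their initial points. They end on distinct lifts of $c$. Let $x_i$ be the forward endpoint of the $i$-th of these lifts of $c$. In the same way, a lift of the fourth arc determines $y$.

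If $i<j\leq i+2$, the $i$-th and $j$-th lifts project to distinct arcs, and the segment of the axis between them projects injectively. Join an interior point of this segment to the fourth arc by a simple path inside a collar of $\gamma$ in $W'$. This gives an embedded tripod in $S\setminus c$ whose legs end at the punctures. The last path can wind any number of times around the collar. So for every $k$ we obtain a tripod with a lift whose ends are $x_i$, $x_j$ and $\gamma^ky$.

These three points are distinct. Hence the three sides of a thin neighborhood of the tripod are disjoint essential arcs, and their isotopy classes belong to an ideal triangulation of $S\setminus c$. Spinning this triangulation proves the lemma.
\end{proof}

\subsection{Velocities at an attracting flag}
Let $G\in\Fl$. For each $l$, the flags that differ from $G$ at most in their $l$-dimensional subspace form a circle. We call the tangent lines to these $n-1$ circles the \emph{root lines} at $G$. A tangent vector is \emph{horizontal} if it lies in their direct sum. These notions are invariant under $\PGL_n(\R)$. In a chart $w\mapsto uwF$ centered at $G=uF$, the root lines are the coordinate axes of the superdiagonal entries of $w$. A transformation that fixes $G$ and a flag transverse to $G$ is diagonal in an adapted basis, and it scales the root lines at $G$ by the ratios of its consecutive diagonal entries.

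Given $0<r<1$, we say that a sequence $G_k\to G$ has \emph{velocity} $v\in T_G\Fl$ at rate $r$ if $r^{-k}(G_k-G)\to v$ in one smooth chart, and hence in all of them.

\begin{proof}[Proof of Proposition \ref{prop:nonprincipal}]
Let $\xi$ and $\xi'$ be the limit maps, and let $x_i$ and $y$ be as in Lemma \ref{lem:fan}. Let $i<j\leq i+2$. Since $\gamma^ky\to\gamma^+$ and triple ratios are continuous, Proposition \ref{prop:triples} provides a unique $h_{i,j}\in\PGL_n(\R)$ with
\[
h_{i,j}\cdot\big(\xi(x_i),\xi(x_j),\xi(\gamma^+)\big)=\big(\xi'(x_i),\xi'(x_j),\xi'(\gamma^+)\big).
\]
By uniqueness,
\begin{equation}\label{eqn:equivariance}
h_{i+3,i+4}=\rho'(\gamma)\,h_{i,i+1}\,\rho(\gamma)^{-1}.
\end{equation}
It is therefore enough to prove that $h_{i,i+1}$ does not depend on $i$. We do this in three steps.

\emph{Step 1: the velocities.} Let $r<1$ be the largest of the $2(n-1)$ ratios $\lambda_l/\lambda_{l+1}$ of consecutive eigenvalues of $\rho(\gamma)$ and of $\rho'(\gamma)$. In a basis adapted to $(\xi(\gamma^-),\xi(\gamma^+))$, write $\xi(y)=u\xi(\gamma^+)$. The superdiagonal entries of $u$ are non-zero. Applying $\rho(\gamma)^k$ multiplies the entry $u_{l,m}$ by $(\lambda_l/\lambda_m)^k$, which is at most $r^{2k}$ when $m\geq l+2$.

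Thus the sequence $\xi(\gamma^ky)$ has a horizontal velocity $v$ at rate $r$, and the non-zero components of $v$ correspond to the indices with $\lambda_l/\lambda_{l+1}=r$. Since $\rho(\gamma)$ is not principal, some component of $v$ vanishes. Similarly, $\xi'(\gamma^ky)$ has a horizontal velocity $v'$ at rate $r$ with a vanishing component. By the choice of $r$, at least one of $v$ and $v'$ is non-zero.

\emph{Step 2: the derivative of $h_{i,j}$ sends $v$ to $v'$.} The positive map $\xi'':=h_{i,j}^{-1}\xi'$ agrees with $\xi$ at $x_i$, $x_j$ and $\gamma^+$. Order $\partial\Gamma\setminus\{x_i\}$ so that $x_j<\gamma^+<\gamma^ky$, and set $(E,F):=(\xi(x_i),\xi(x_j))$. By Remark \ref{rem:signs}, there is an adapted basis in which
\[
\xi(\gamma^+)=aF,\qquad \xi(\gamma^ky)=aw_kF,\qquad \xi''(\gamma^ky)=aw'_kF
\]
with $a$, $w_k$ and $w'_k$ totally positive. The triple $(x_i,x_j,\gamma^ky)$ is embedded, so $p_l(aw_k)=p_l(aw'_k)$ for all $l$. By Step 1, Lemma \ref{lem:firstorder} applies. It shows that the horizontal velocities of $\xi(\gamma^ky)$ and $\xi''(\gamma^ky)$ are equal, which is the claim. In particular $v\neq 0$.

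\emph{Step 3: $h_{i,i+1}=h_{i+1,i+2}$.} This time set $(E,F):=(\xi(\gamma^+),\xi(x_{i+1}))$. The transformation $t:=h_{i,i+1}^{-1}h_{i+1,i+2}$ fixes $E$ and $F$, so it is diagonal in any adapted basis. By Step 2 it fixes the non-zero horizontal vector $v$ at $E$. Hence two of its consecutive diagonal entries are equal.

The map $\xi'':=h_{i,i+1}^{-1}\xi'$ agrees with $\xi$ at $\gamma^+$, $x_i$ and $x_{i+1}$, and $\xi''(x_{i+2})=t\xi(x_{i+2})$. By Remark \ref{rem:signs}, there is an adapted basis in which
\[
\xi(x_i)=a^{-1}F,\qquad \xi(x_{i+2})=bF,\qquad \xi''(x_{i+2})=b'F
\]
with $a$, $b$ and $b'=tbt^{-1}$ totally positive. The existence of $h_{i,i+2}$ shows that $p_l(ab)=p_l(ab')$ for all $l$. By Lemma \ref{lem:propagation}, $t$ is the identity of $\PGL_n(\R)$. Together with (\ref{eqn:equivariance}), this proves the proposition.
\end{proof}

\section{Curves with principal holonomy}\label{sec:principal}
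In this section we treat the case that is left out by Proposition \ref{prop:nonprincipal}. No assumption on triple ratios is needed here.

\begin{prop}\label{prop:principal}
Let $\rho$ be a Hitchin representation. If $\rho(\gamma)$ is principal for all $\gamma\in\NS$, then $\rho$ is Fuchsian.
\end{prop}

\subsection{Algebraic preliminaries}\label{sec:algebra}
Set $N:=n-1$. For $x\in\C^*$, the monic polynomial with roots $x^N,x^{N-2},\dots,x^{-N}$ has coefficients that are real polynomials in $Q:=x+x^{-1}$. The sum of the roots is a monic polynomial of degree $N$ in $Q$, with the same parity as $N$. So the map that sends $Q$ to this polynomial is finite, and its image $\mathcal P$ is a closed algebraic curve defined over $\R$. A matrix in $\SL_n(\R)$ with distinct real eigenvalues of the same sign represents a principal element if and only if its characteristic polynomial lies in $\mathcal P$.

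For the rest of this section, $\rho$ satisfies the hypothesis of Proposition \ref{prop:principal}, and $\xi$ is its limit map.

\begin{lem}\label{lem:form}
If $n$ is odd, the lift of $\rho$ to $\SL_n(\R)$ preserves a non-degenerate bilinear form $B$, and the line $\xi^{(1)}(x)$ is isotropic for all $x\in\partial\Gamma$.
\end{lem}

\begin{proof}
A principal element and its inverse have the same eigenvalues. By Theorem \ref{thm:BCL}, $\rho$ is conjugate to its contragredient. Since $\PGL_n(\R)\cong\SL_n(\R)$ for odd $n$, the conjugating map is an invariant non-degenerate bilinear form. An eigenvector with eigenvalue greater than $1$ is isotropic, and the points $\gamma^+$ are dense in $\partial\Gamma$.
\end{proof}

\subsection{Tori with three holes}
Let $T\subset S$ be a $\pi_1$-injective subsurface homeomorphic to a torus with three holes. It is a regular neighborhood of the union of a simple closed curve $\delta$ and three disjoint simple closed curves that each cross $\delta$ once. The lifts of these three curves that cross the axis of $\delta$ are, in order, the axes of elements $\gamma_i$, $i\in\Z$, with $\gamma_{i+3}=\delta\gamma_i\delta^{-1}$. These axes are pairwise disjoint and have distinct endpoints. The group $\pi_1(T)$ is generated by $\gamma_1,\gamma_2,\gamma_3$ and $\delta$, and by (\ref{eqn:twist}),
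\begin{equation}\label{eqn:simple}
\gamma_1^{k_1}\gamma_2^{k_2}\gamma_3^{k_3}\delta\in\NS\qquad\text{for all }k_1,k_2,k_3\in\Z .
\end{equation}

\begin{notation}
Let $\Pi_{i,0},\dots,\Pi_{i,N}$ be the eigenprojections of $\rho(\gamma_i)$, ordered by increasing eigenvalue, and set
\[
A_i(z):=\sum_{j=0}^Nz^j\,\Pi_{i,j}.
\]
Since $\rho(\gamma_i)$ is principal, there is $q_i>1$ such that $A_i(q_i^k)$ represents $\rho(\gamma_i)^k$. Let $C_i\subset\C\PP^N$ be the Zariski closure of $\{\rho(\gamma_i)^k\xi^{(1)}(\gamma_{i+1}^+):k\in\Z\}$.
\end{notation}

By Remark \ref{rem:nonzero}, $C_i$ is the image of the standard rational normal curve under an element of $\PGL_n(\R)$. It is invariant under $\rho(\gamma_i)$ by construction. The key point is that it has a second symmetry.

\begin{lem}\label{lem:second}
The curve $C_i$ is invariant under $\rho(\gamma_{i-1})$.
\end{lem}

\begin{proof}
After shifting the indices we may assume that $i=2$. Let $D\in\SL_n(\R)$ represent $\rho(\delta)$, and consider
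\[
M(\zeta_1,\zeta_2,\zeta_3):=(\zeta_1\zeta_2\zeta_3)^{-N}A_1(\zeta_1^2)A_2(\zeta_2^2)A_3(\zeta_3^2)D .
\]
This is a matrix of determinant $1$ over the ring $\mathcal O:=\C[\zeta_1^{\pm1},\zeta_2^{\pm1},\zeta_3^{\pm1}]$.

Write $\Pi_{3,N}D=p\otimes\eta$, where the vector $p$ spans $\xi^{(1)}(\gamma_3^+)$ and the covector $\eta$ has kernel $\xi^{(n-1)}(\gamma_0^-)$. The coefficient of $\zeta_3^N$ in $\tr M$ is
\begin{equation}\label{eqn:top}
(\zeta_1\zeta_2)^{-N}f(\zeta_1^2,\zeta_2^2),\qquad\text{where }f(y,z):=\eta\big(A_1(y)A_2(z)p\big),
\end{equation}
and no higher power of $\zeta_3$ occurs. Let $e_j$ span the image of $\Pi_{1,j}$, set $\eta_j:=\eta(e_j)$, and write $A_2(q_2^k)p=\sum_jc_j(k)e_j$. This vector spans $\xi^{(1)}(\gamma_2^k\gamma_3^+)$. By Remark \ref{rem:nonzero}, all the coefficients of
\begin{equation}\label{eqn:coefficients}
f(y,q_2^k)=\sum_{j=0}^N\eta_jc_j(k)\,y^j
\end{equation}
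are non-zero. In particular, (\ref{eqn:top}) is the leading coefficient of $\tr M$ with respect to $\zeta_3$.

Set $m:=N$ if $n$ is even and $m:=N/2$ if $n$ is odd. We claim that (\ref{eqn:top}) is the $m$-th power of a Laurent polynomial. By (\ref{eqn:simple}), the characteristic polynomial of $M$ lies in $\mathcal P$ at the points $(q_1^{k_1/2},q_2^{k_2/2},q_3^{k_3/2})$, which form a Zariski dense set. So over an algebraic closure of the fraction field $K$ of $\mathcal O$, the eigenvalues of $M$ are $x^N,x^{N-2},\dots,x^{-N}$ for some $x$. Since $\tr M$ is not constant, $x$ is transcendental over $\C$. Among the ratios of two distinct eigenvalues, only $x^2$ and $x^{-2}$ occur $N$ times. The Galois group therefore permutes these two, and $Q^2=x^2+2+x^{-2}$ lies in $K$. If $N$ is odd, then $\tr M$ is $Q$ times a non-zero polynomial in $Q^2$, so $Q$ itself lies in $K$.

In both cases $\tr M=H(R)$, where $R\in K$ and $H$ is a monic polynomial of degree $m$ with constant coefficients. Since $\mathcal O$ is integrally closed, $R\in\mathcal O$. Comparing leading coefficients with respect to $\zeta_3$ proves the claim.

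It follows that the multiplicity of every root of (\ref{eqn:coefficients}) is divisible by $m$. As this polynomial has degree $N$, and its constant and linear coefficients are non-zero, we can write
\[
f(y,q_2^k)=f(0,q_2^k)\,\big(1+s_ky+\kappa_ks_k^2y^2\big)^m
\]
with $s_k\in\C^*$ and $\kappa_k\in\C$, where $\kappa_k=0$ if $n$ is even. Let $P_j(\kappa)$ be the coefficient of $y^j$ in $(1+y+\kappa y^2)^m$, and set
\[
w(\kappa):=\sum_{j=0}^N\frac{P_j(\kappa)}{\eta_j}\,e_j .
\]
By (\ref{eqn:coefficients}), the vector $A_2(q_2^k)p$ is proportional to $A_1(s_k)w(\kappa_k)$.

We now show that $\kappa_k$ takes only finitely many values. This is clear if $n$ is even. If $n$ is odd, let $B$ be the form in Lemma \ref{lem:form}, extended bilinearly to $\C^n$. By invariance, $B(e_j,e_{j'})=0$ unless $j+j'=N=2m$, and so $B(e_m,e_m)\neq 0$. It follows that $A_1(s)$ multiplies $B$ by $s^N$, and hence that $B(w(\kappa_k),w(\kappa_k))=0$ for all $k$. On the other hand, $P_m(0)=1$ and $P_j(0)=0$ for $j>m$, so
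\[
B(w(0),w(0))=\eta_m^{-2}B(e_m,e_m)\neq 0 .
\]
Thus all the $\kappa_k$ are roots of one non-zero polynomial.

Consequently, for some $\kappa$, infinitely many points of $C_2$ lie on the Zariski closure of $\{[A_1(s)w(\kappa)]:s\in\C^*\}$. This closure is irreducible of dimension at most $1$, so it equals $C_2$. It is invariant under $\rho(\gamma_1)$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:torus}
The Zariski closure of $\{\rho(\gamma_1)^k\xi^{(1)}(\delta^+):k\in\Z\}$ is a rational normal curve that is invariant under $\rho(\pi_1(T))$.
\end{lem}

\begin{proof}
The curve $C_i$ contains the limit point $\xi^{(1)}(\gamma_i^+)$. By Lemma \ref{lem:second} it contains the orbit of this point under $\rho(\gamma_{i-1})$, so $C_{i-1}=C_i$. Hence all the $C_i$ are equal to one curve $C$, which is invariant under every $\rho(\gamma_i)$. It is also invariant under $\rho(\delta)$, because $\rho(\delta)C_i=C_{i+3}$. In particular $C$ contains $\xi^{(1)}(\delta^+)=\lim_{k\to\infty}\rho(\delta)^k\xi^{(1)}(\gamma_1^+)$. The orbit of this point under $\rho(\gamma_1)$ is infinite, and therefore Zariski dense in $C$.
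\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:principal}]
Let $\gamma$ and $\delta$ be simple closed curves that cross once, based at their intersection point, and let $T_0$ be a regular neighborhood of their union. The surface $S$ is obtained from $T_0$ by attaching $g-1$ pairs of bands, one pair for each remaining handle, and then a disk. The two bands in a pair are linked along $\partial T_0$, and bands from different pairs are not.

Since $g\geq 3$, for each band there is a band in a different pair. The union of $T_0$ with these two bands is a torus with three holes $T$. Its complement is connected, so $T$ is $\pi_1$-injective. By the change of coordinates principle \cite{FM}, we may apply Lemma \ref{lem:torus} to $T$ with the given $\delta$ and with $\gamma_1=\gamma^{\pm1}$. The resulting curve depends only on $\gamma$ and $\delta$.

The groups $\pi_1(T)$ obtained in this way generate $\Gamma$. So $\rho(\Gamma)$ preserves a real rational normal curve, and a conjugate of $\rho$ is of the form $\iota\circ j$. Again $j$ is discrete and faithful, so $\rho$ is Fuchsian.
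\end{proof}

\section{Rigidity of non-Fuchsian representations}\label{sec:proof}
Proposition \ref{prop:nonprincipal} gives three alternatives for each non-separating curve. In this section we show that one of them holds for all these curves at once, and complete the proofs.

\subsection{Polynomial conditions on simple closed curves}
Fix two Hitchin representations $\rho$ and $\rho'$. For $\gamma\in\NS$, let $\chi(\gamma)$ and $\chi'(\gamma)$ be the characteristic polynomials of the squares of lifts of $\rho(\gamma)$ and $\rho'(\gamma)$ to $\SL_n(\R)$. Taking squares removes the dependence on the lifts. Let $\mathcal R$ be the algebra of real-valued functions on $\NS$ generated by the coefficients of $\chi$ and $\chi'$.

\begin{lem}\label{lem:domain}
The algebra $\mathcal R$ has no zero divisors.
\end{lem}

\begin{proof}
Let $\phi\in\mathcal R$, let $\beta\in\NS$, and let $\tau$ be a Dehn twist. By (\ref{eqn:twist}) and Theorem \ref{thm:limit}, the function $k\mapsto\phi(\tau^k\beta)$ is a finite linear combination of exponentials $\mu^k$ with $\mu>0$. So it is identically zero or has finitely many zeros. Conjugates of Dehn twists are Dehn twists. Hence, for any Dehn twists $\tau_1,\dots,\tau_d$, the function
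\[
\widehat\phi(k_1,\dots,k_d):=\phi\big(\tau_1^{k_1}\cdots\tau_d^{k_d}\beta\big)
\]
has this property in each variable when the others are fixed.

We claim that if two functions on $\Z^d$ have this property and their product is zero, then one of them is zero. This is clear for $d=0$. By induction, for each value of $k_d$ one of the two functions vanishes on the corresponding slice. So one of them vanishes on infinitely many slices. Varying $k_d$ with the other variables fixed shows that it vanishes everywhere.

Now let $\phi,\psi\in\mathcal R$ satisfy $\phi(\beta)\neq 0$ and $\psi(\beta')\neq 0$. The mapping class group is generated by Dehn twists and acts transitively on $\NS$ \cite{FM}. So we can choose $\tau_1,\dots,\tau_d$ such that $\beta'=\tau_1^{k_1}\cdots\tau_d^{k_d}\beta$ for some exponents. Then $\widehat\phi$ and $\widehat\psi$ are both non-zero, and hence $\phi\psi\neq 0$.
\end{proof}

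\subsection{Conclusion}

\begin{thm}\label{thm:main}
Suppose that $g\geq 3$. Two Hitchin representations $\rho$ and $\rho'$ have the same triple ratios if and only if they are conjugate or both Fuchsian.
\end{thm}

\begin{proof}
One implication follows from (V1). For the other, let $\phi_1,\phi_2,\phi_3\in\mathcal R$ be sums of squares whose zero sets are
\[
\{\gamma:\chi(\gamma)\in\mathcal P\},\qquad\{\gamma:\chi'(\gamma)\in\mathcal P\},\qquad\{\gamma:\chi(\gamma)=\chi'(\gamma)\},
\]
where $\mathcal P$ is the curve defined in Section \ref{sec:algebra}. Thus $\phi_1(\gamma)=0$ means that $\rho(\gamma)$ is principal, $\phi_2(\gamma)=0$ means that $\rho'(\gamma)$ is principal, and $\phi_3(\gamma)=0$ means that the two are conjugate. By Proposition \ref{prop:nonprincipal}, $\phi_1\phi_2\phi_3=0$. By Lemma \ref{lem:domain}, one of the factors is identically zero.

If $\phi_3=0$, then $\rho$ and $\rho'$ are conjugate by Theorem \ref{thm:BCL}. If $\phi_1=0$, then $\rho$ is Fuchsian by Proposition \ref{prop:principal}. In this case all the triple ratios of embedded triples equal $1$ for $\rho$, and hence for $\rho'$. So $\rho'$ is Fuchsian by Theorem \ref{thm:closed}. The case $\phi_2=0$ is symmetric.
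\end{proof}

\begin{cor}\label{cor:finite}
Suppose that $g\geq 3$. There is a finite set of embedded triples such that the map $\Phi:\Hit_n(S)\to\R^D$, given by the logarithms of their triple ratios, vanishes exactly on the Fuchsian locus and is injective on its complement.
\end{cor}

\begin{proof}
The set $\mathcal H$ of Hitchin representations is a union of connected components of the real algebraic set $\mathrm{Hom}(\Gamma,\PGL_n(\R))$, and consists of smooth points. So it is a Nash manifold. The points of an embedded triple are endpoints of lifts of closed leaves, and hence attracting fixed points of elements of $\Gamma$. The attracting flag of $\rho(\gamma)$ depends analytically and semi-algebraically on $\rho$. Therefore each triple ratio $\theta$ of an embedded triple is a Nash function on $\mathcal H$. It is positive by \cite{FG}.

The ring of Nash functions on $\mathcal H\times\mathcal H$ is Noetherian \cite[Section 8.7]{BCR}. So the ideal generated by all the functions $(\rho,\rho')\mapsto\theta(\rho)-\theta(\rho')$ is generated by finitely many of them. Define $\Phi$ using the corresponding triples. Then $\Phi[\rho]=\Phi[\rho']$ if and only if $\rho$ and $\rho'$ have the same triple ratios. Since $\Phi$ vanishes on the Fuchsian locus, the corollary follows from Theorem \ref{thm:main}.
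\end{proof}

\end{document}
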